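\documentclass[10pt,letterpaper]{amsart}
\numberwithin{equation}{section}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath}
\usepackage[headings]{fullpage}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}

\title[The Ramani--Sankaran conjecture]{The Ramani--Sankaran conjecture and relations among special Schubert classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the Ramani--Sankaran conjecture: a continuous map between two distinct complex, or two distinct quaternionic, Grassmannians of the same dimension has degree zero unless its target is a projective space. More generally, a map from a complex Grassmannian $X$ to a complex flag manifold $Y$ with $\dim Y\le\dim X$ is rationally null-homotopic unless $Y$ is $X$ or the projective space of the same dimension. The method is to differentiate a relation among special Schubert classes with respect to the highest generator that it involves. The same method disproves the two bases conjectured by the 2020 Polymath Jr.\ group for the cohomology of Grassmannians.
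\end{abstract}

\maketitle

\section{Introduction}

The cohomology of a Grassmannian is governed by Schur functions. Let $G_{a,b}$ be the Grassmannian of $a$-planes in $\CC^{a+b}$, which has complex dimension $ab$. After halving degrees, its rational cohomology ring is
\[
R_{a,b}=\Lambda/I_{a,b},
\]
where $\Lambda$ is the ring of symmetric functions over $\QQ$ and $I_{a,b}$ is spanned by the $s_\lambda$ with $\lambda$ not contained in the $a\times b$ rectangle $(b^a)$ \cite[Section~9.4]{Ful97}. The quaternionic Grassmannian has the same ring, with degrees divided by four. A continuous map $G_{a,b}\to G_{c,d}$ induces a graded homomorphism $R_{c,d}\to R_{a,b}$, and this homomorphism determines the map up to rational homotopy \cite{GH81}. We call a graded homomorphism \emph{trivial} if it vanishes in all positive degrees. This paper decides when a nontrivial one exists, assuming that the dimension of the target is at most that of the source. Since $G_{a,b}\cong G_{b,a}$, we may take $a\le b$ and $c\le d$.

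For holomorphic maps the answer is classical. A holomorphic map from a Grassmannian to one of smaller dimension is constant. In equal dimensions, Paranjape and Srinivas showed that a nonconstant holomorphic map is an isomorphism unless the target is a projective space \cite{PS89}. In 1997, Ramani and Sankaran proved a topological analogue for oriented real Grassmannians and conjectured one for complex and quaternionic Grassmannians \cite{RS97}; see also \cite[Section~1]{SS09}. Their conjecture says that if $cd=ab$, $c\ge2$ and $(c,d)\ne(a,b)$, then every continuous map has degree zero. Sankaran and Sarkar proved this when $(a^2-1)(b^2-1)(c^2-1)(d^2-1)$ is not a square, and hence for all sufficiently large $b$ once $a$ and $c$ are fixed \cite{SS09}.

For smaller targets, Chakraborty and Sankaran proved triviality when $c<a$ and $d<b$, provided that $c\le3$ or $b\ge2c^2-c-1$ \cite{CS14}. They observed that this proviso could be dropped if every endomorphism of $R_{a,b}$ killing the first Chern class were trivial, and Lin has recently proved that statement \cite{Lin26}. This argument needs the target rectangle to fit inside the source rectangle. Our first theorem compares only their areas.

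\begin{theorem}\label{thm-main}
Let $1\le a\le b$ and $1\le c\le d$, and suppose that $cd\le ab$. If there is a nontrivial graded homomorphism $R_{c,d}\to R_{a,b}$, then
\[
(c,d)=(a,b)\qquad\text{or}\qquad(c,d)=(1,ab).
\]
\end{theorem}

Both exceptions occur, the second through a finite linear projection $G_{a,b}\to\mathbb{P}^{ab}$. In the second case a homomorphism is simply a choice of a class of degree one. In the first, the homomorphisms are classified by Hoffman \cite{Hof84} and Lin \cite{Lin26}. Theorem~\ref{thm-main} therefore completes the classification for $cd\le ab$.

\begin{corollary}\label{cor-maps}\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item \textup{(The Ramani--Sankaran conjecture.)} A continuous map between two nonisomorphic complex Grassmannians of the same dimension has degree zero unless the target is a projective space. The same holds for quaternionic Grassmannians.
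\item Let $Y$ be a complex partial flag manifold of complex dimension at most $ab$, other than $G_{a,b}$ and $\mathbb{P}^{ab}$. Then every continuous map $G_{a,b}\to Y$ is rationally null-homotopic, and there are finitely many homotopy classes of such maps.
\end{enumerate}
\end{corollary}

The image of a graded homomorphism out of $R_{c,d}$ lies in the subalgebra generated by the special Schubert classes $h_1,\ldots,h_c$. We therefore need to know how long these classes remain algebraically independent. For $1\le m\le a\le b$, put
\[
\theta_m=(a-m+1)(b-m+1)+m.
\]

\begin{theorem}\label{thm-core}
Let $1\le m\le a\le b$. No nonzero homogeneous element of $\QQ[h_1,\ldots,h_m]$ of degree less than $\theta_m$ vanishes in $R_{a,b}$.
\end{theorem}

The statement of Theorem~\ref{thm-core} is not new: it can be read off from the Hilbert series conjectured by Reiner and Tudose \cite{RT03} and recently established by Xiong \cite{Xio26}. We give a short direct proof. Together with an evaluation at roots of unity, it reduces Theorem~\ref{thm-main} to two infinite families, with $c+d=a+b$ and $c+d=a+b+1$. Each of these needs a further argument with the highest generator.

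Our method comes from the proof of Kleber's conjecture by Hodges and Yin \cite{HY26}. They show that the complementary products $s_\lambda s_{\lambda^\vee}$ are independent in $\Lambda$ by differentiating a relation with respect to the highest $h_m$ that occurs in it. We take the same first step in $R_{a,b}$, where the difficulty is that $\partial/\partial h_m$ does not preserve $I_{a,b}$. What survives is that the derivative of a relation is annihilated by an ideal of Hankel minors. Complementation in the rectangle turns this into an orthogonality statement, which positivity of the Hall inner product rules out.

Finally, the same derivative settles two conjectures on bases of $R_{a,b}$. Here we do not assume $a\le b$. Let $\lambda\mapsto\lambda^{\omega(b)}$ be $b$-conjugation, let $s^{(k)}_\lambda$ denote a $k$-Schur function, and set
\[
\mathcal P_{a,b}=\{\lambda\mid\lambda_1\le\min(a,b),\ \lambda^{\omega(b)}\subseteq(b^a)\}.
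\]
The 2020 Polymath Jr.\ group conjectured that each of the families $\{h_\lambda\}$ and $\{s_\lambda^{(\lambda_1)}\}$, indexed by $\mathcal P_{a,b}$, is a basis of $R_{a,b}$ \cite[Conjectures~1.2 and~1.3]{Pol20}; their $(\ell,k)$ is our $(a,b)$. These conjectures were proposed as refinements of the Reiner--Tudose formula, whose proof in \cite{Xio26} does not use them. Both are false.

\begin{theorem}\label{thm-bases}\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $3\le a<b$ and $b\not\equiv0,-1,-2\pmod{a+1}$, then the $h_\lambda$ with $\lambda\in\mathcal P_{a,b}$ are linearly dependent in $R_{a,b}$.
\item If $b+2\le a\le2b-2$, then the $s^{(\lambda_1)}_\lambda$ with $\lambda\in\mathcal P_{a,b}$ are linearly dependent in $R_{a,b}$.
\end{enumerate}
\end{theorem}

\subsection{Outline}

Section~\ref{sec-prelim} collects the facts about $R_{a,b}$ and the derivative formulas that we need. Section~\ref{sec-core} bounds the annihilator of the Hankel ideal and deduces Theorem~\ref{thm-core}. Section~\ref{sec-maps} treats relations of degree close to $a+b$ and proves Theorem~\ref{thm-main} and Corollary~\ref{cor-maps}. Section~\ref{sec-bases} proves Theorem~\ref{thm-bases}.

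\section{Preliminaries}\label{sec-prelim}

In this section we set up notation, recall the presentations of $R_{a,b}$, and compute two derivatives.

\subsection{Symmetric functions}

Our reference is \cite[Chapter~I]{Mac95}. We write $e_j$, $h_j$ and $p_j$ for the elementary, complete homogeneous and power-sum symmetric functions, and $[s_\lambda]f$ for the coefficient of $s_\lambda$ in $f$. The series $H(z)=\sum_{j\ge0}h_jz^j$ satisfies
\[
H(z)=\exp\Bigl(\sum_{j\ge1}p_j\frac{z^j}{j}\Bigr),
\qquad
\frac1{H(z)}=\sum_{j\ge0}(-1)^je_jz^j,
\]
and Newton's identity reads $jh_j=\sum_{t=1}^jp_th_{j-t}$. Set
\[
A_m=\QQ[h_1,\ldots,h_m]=\QQ[e_1,\ldots,e_m]=\QQ[p_1,\ldots,p_m].
\]
This subring contains every symmetric function of degree at most $m$. Since $p_m-mh_m\in A_{m-1}$, we have $\partial/\partial h_m=m\,\partial/\partial p_m$ on $A_m$.

Under the Hall inner product, the Schur functions are orthonormal and the $p_\lambda$ are pairwise orthogonal, with $\langle p_\lambda,p_\lambda\rangle>0$.

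\subsection{The Grassmannian quotient}

The \emph{complement} of $\lambda\subseteq(b^a)$ is $\lambda^\vee=(b-\lambda_a,\ldots,b-\lambda_1)$. Duality of Schubert classes \cite[Section~9.4]{Ful97} states that
\begin{equation}\label{eq-duality}
[s_{(b^a)}](s_\lambda s_\mu)=
\begin{cases}
1,&\lambda\subseteq(b^a)\text{ and }\mu=\lambda^\vee,\\
0,&\text{otherwise.}
\end{cases}
\end{equation}

The ideal $I_{a,b}$ is generated by the $e_i$ with $i>a$ and the $h_j$ with $j>b$. Let $S_a=\Lambda/(e_i\mid i>a)$ be the ring of symmetric polynomials in $a$ variables. The map $A_a\to S_a$ is an isomorphism, so $S_a$ is a polynomial ring in $h_1,\ldots,h_a$, and
\begin{equation}\label{eq-presentation}
R_{a,b}=S_a/(h_{b+1},\ldots,h_{a+b}).
\end{equation}
These standard presentations are collected in \cite[Section~1]{RT03}.

\subsection{Two derivatives}

For $i\ge0$, let $L_i$ be the derivation of $\Lambda$ with $L_ip_j=jp_{i+j}$ for all $j\ge1$.

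\begin{lemma}\label{lem-derivations}
For every $i\ge0$, one has $L_i(I_{a,b})\subseteq I_{a,b}$.
\end{lemma}

\begin{proof}
We have $L_iH(z)=H(z)\sum_{t\ge1}p_{i+t}z^t$. By Newton's identity,
\[
L_ih_j=\sum_{t=1}^jp_{i+t}h_{j-t}=(i+j)h_{i+j}-\sum_{t=1}^ip_th_{i+j-t}.
\]
Hence $L_ih_j$ lies in the ideal $(h_j,h_{j+1},\ldots)$. The involution $\omega$ exchanging $h_j$ and $e_j$ sends $p_j$ to $(-1)^{j-1}p_j$, so $\omega L_i\omega=(-1)^iL_i$. It follows that $L_ie_j\in(e_j,e_{j+1},\ldots)$. Thus $L_i$ carries each generator of $I_{a,b}$ into $I_{a,b}$.
\end{proof}

Let $u_j=\sum_{i=0}^jh_ih_{j-i}$, so that $H(z)^2=\sum_ju_jz^j$. This is the sum of the complementary products for the one-row rectangle $(j)$.

\begin{lemma}\label{lem-top-derivative}
In $S_a=\QQ[h_1,\ldots,h_a]$, one has $\partial h_j/\partial h_a=u_{j-a}$ for all $j\ge a$.
\end{lemma}

\begin{proof}
In $S_a$ we have $1/H(z)=\sum_{i=0}^a(-1)^ie_iz^i$. The elements $e_1,\ldots,e_{a-1}$ and $(-1)^ae_a+h_a$ do not involve $h_a$. The derivative of $1/H(z)$ with respect to $h_a$ is therefore $-z^a$, and that of $H(z)$ is $z^aH(z)^2$.
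\end{proof}

\section{The independence theorem}\label{sec-core}

The goal of this section is Theorem~\ref{thm-core}. Fix $a\le b$ and write $I=I_{a,b}$. The main step is to show that a nonzero class annihilated by certain Hankel minors has large degree.

\begin{definition}
For $m\ge1$, the \emph{Hankel ideal} $K_m\subseteq\Lambda$ is generated by the $m\times m$ minors of the matrix
\[
\bigl(p_{i+j}\bigr)_{i\ge0,\ 1\le j\le m}.
\]
\end{definition}

\begin{lemma}\label{lem-cramer}
If $F\in A_m\cap I$, then $(\partial F/\partial h_m)\,K_m\subseteq I$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem-derivations}, for every $i\ge0$,
\[
L_iF=\sum_{j=1}^mp_{i+j}\cdot j\frac{\partial F}{\partial p_j}\equiv0\pmod I.
\]
Choose any $m$ of these congruences and multiply by the adjugate of their coefficient matrix. The last coordinate shows that the corresponding minor, multiplied by $m\,\partial F/\partial p_m=\partial F/\partial h_m$, lies in $I$.
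\end{proof}

\subsection{The annihilator of the Hankel ideal}

We use the classical equations of the secant varieties of a rational normal curve \cite[Proposition~4.3]{Eis88}. For $N\ge2m-1$, the maximal minors of $(p_{i+j})_{0\le i\le N-m,\,1\le j\le m}$ generate the ideal of all polynomials in $\CC[p_1,\ldots,p_N]$ that vanish identically under the substitution
\begin{equation}\label{eq-secant}
p_j\longmapsto\sum_{i=1}^{m-1}t_iy_i^{j-1}.
\end{equation}
The minors have rational coefficients, and $N$ is arbitrary. Hence every element of $\Lambda$ that vanishes under \eqref{eq-secant} belongs to $K_m$.

The next proof looks at the terms of a Schur expansion with the fewest power-sum factors. These terms, and their connection with minors, were studied by Clifford and Stanley \cite{CS04}.

\begin{lemma}\label{lem-transverse}
Let $v\in\Lambda$ be a linear combination of Schur functions $s_\nu$ with $\nu_m\ge m$. If $v$ is orthogonal to $K_m$, then $v=0$.
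\end{lemma}

\begin{proof}
Suppose that $v\ne0$. Let $r$ be the least number of factors in a term of its power-sum expansion, and let
\[
v_0=\sum_{\ell(\mu)=r}\gamma_\mu p_\mu\ne0
\]
be the sum of the terms with $r$ factors. The ideal $K_m$ is graded by the number of power-sum factors, and distinct pieces of this grading are orthogonal. Thus $v_0$ is orthogonal to $K_m$.

Take variables $x=(x_1,\ldots,x_{m-1})$ and $y=(y_1,\ldots,y_{m-1})$. The substitution $p_j\mapsto\sum_i(x_i^j-y_i^j)$ sends $s_\nu$ to
\[
\sum_{\mu\subseteq\nu}(-1)^{|\nu|-|\mu|}s_\mu(x)\,s_{\nu'/\mu'}(y);
\]
see \cite[Chapter~I, \S5]{Mac95}. This sum vanishes when $\nu_m\ge m$. Indeed, $s_\mu(x)=0$ unless $\mu_m=0$. If $\mu_m=0$, then $\nu'/\mu'$ has a column of length at least $m$, so $s_{\nu'/\mu'}(y)=0$. The substitution therefore kills $v$.

Now put $x_i=y_i+\varepsilon t_i$. The image of $p_j$ becomes
\[
\varepsilon\,j\sum_{i=1}^{m-1}t_iy_i^{j-1}+O(\varepsilon^2).
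\]
Let $\delta$ be the algebra automorphism of $\Lambda$ with $\delta(p_j)=jp_j$. The coefficient of $\varepsilon^r$ in the image of $v$ is the image of $\delta(v_0)$ under \eqref{eq-secant}. This coefficient is zero, so $\delta(v_0)\in K_m$. But then
\[
0=\langle v_0,\delta(v_0)\rangle=\sum_{\ell(\mu)=r}\gamma_\mu^2\,\mu_1\cdots\mu_r\,\langle p_\mu,p_\mu\rangle>0,
\]
which is absurd.
\end{proof}

\begin{lemma}\label{lem-annihilator}
Let $1\le m\le a$, and let $g\in\Lambda$ be homogeneous of degree less than $(a-m+1)(b-m+1)$. If $gK_m\subseteq I$, then $g\in I$.
\end{lemma}

\begin{proof}
Set
\[
v=\sum_{\lambda\subseteq(b^a)}\bigl([s_\lambda]g\bigr)\,s_{\lambda^\vee}.
\]
By \eqref{eq-duality}, $\langle v,f\rangle=[s_{(b^a)}](gf)$ for every $f\in\Lambda$. The hypothesis thus makes $v$ orthogonal to $K_m$.

If $(\lambda^\vee)_m<m$, then $\lambda_{a-m+1}\ge b-m+1$. In that case $|\lambda|\ge(a-m+1)(b-m+1)$, and so $[s_\lambda]g=0$. Hence every $s_\nu$ occurring in $v$ has $\nu_m\ge m$. Lemma~\ref{lem-transverse} gives $v=0$, which means that $g\in I$.
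\end{proof}

\subsection{Proof of the independence theorem}

For $1\le k<a$ we have $\theta_k-\theta_{k+1}=(a-k)+(b-k)$, so
\begin{equation}\label{eq-theta-decreasing}
\theta_1>\theta_2>\cdots>\theta_a.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm-core}]
Suppose that $A_m\cap I$ contains a nonzero homogeneous element of degree less than $\theta_m$, and choose one, $F$, of least degree. It is not constant, because $1\notin I$. Let $h_k$ be the highest generator occurring in $F$, and put $g=\partial F/\partial h_k$. Then $g$ is a nonzero element of $A_m$, and \eqref{eq-theta-decreasing} gives
\[
\deg g<\theta_m-k\le\theta_k-k=(a-k+1)(b-k+1).
\]
Since $F\in A_k\cap I$, Lemma~\ref{lem-cramer} gives $gK_k\subseteq I$. By Lemma~\ref{lem-annihilator}, $g\in I$. This contradicts the minimality of $\deg F$.
\end{proof}

\section{Maps between Grassmannians}\label{sec-maps}

We turn to Theorem~\ref{thm-main}. Keep $a\le b$ and $I=I_{a,b}$, and put $n=a+b$. Theorem~\ref{thm-core} is weakest when $m$ is close to $a$, and there we supplement it by evaluating at roots of unity.

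Let $\mathcal Z$ be the collection of $a$-element sets of complex $n$th roots of unity. For $f\in\Lambda$ and $J\in\mathcal Z$, write $f(J)$ for the value of $f$ at the elements of $J$. These are the familiar points of the quantum cohomology ring of $G_{a,b}$; see \cite{Rie01}. Quantum cohomology also appears in Lin's work on endomorphisms \cite{Lin26}. At $J$, the series $H(z)$ equals $(1-z^n)^{-1}\prod_\zeta(1-\zeta z)$, where $\zeta$ runs over the $b$ roots outside $J$. Therefore
\begin{equation}\label{eq-roots}
h_{b+1}(J)=\cdots=h_{n-1}(J)=0,\qquad h_n(J)=1.
\end{equation}

\begin{lemma}\label{lem-roots}
Let $f\in\Lambda$ be homogeneous.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $\deg f<n$, then $f\in I$ if and only if $f$ vanishes on $\mathcal Z$.
\item If $\deg f=n$ and $f\in A_{a-1}\cap I$, then $f$ vanishes on $\mathcal Z$.
\item If $\deg f=n+1$ and $f\in I$, then there is $\kappa\in\QQ$ such that $f(J)=\kappa h_1(J)$ for all $J\in\mathcal Z$.
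\end{enumerate}
\end{lemma}

\begin{proof}
Part~(iii) and the forward implication of~(i) follow from \eqref{eq-presentation} and \eqref{eq-roots}. For the converse in~(i), we may therefore assume that $f$ is a combination of the $s_\lambda$ with $\lambda\subseteq(b^a)$. Up to a nonzero factor depending only on $J$, the values $s_\lambda(J)$ are the $a\times a$ minors of the invertible matrix $(\zeta^j)$, where $\zeta^n=1$ and $0\le j<n$. The matrix of these minors is invertible. So the $s_\lambda$ are linearly independent as functions on $\mathcal Z$, which proves~(i).

For~(ii), use \eqref{eq-presentation} to write, in $S_a$,
\[
f=\kappa h_n+\sum_{i=1}^{a-1}g_ih_{n-i},
\qquad\kappa\in\QQ,\quad\deg g_i=i.
\]
By \eqref{eq-roots}, it suffices to show that $\kappa=0$. Neither $f$ nor any $g_i$ involves $h_a$. Differentiating with respect to $h_a$ and using Lemma~\ref{lem-top-derivative}, we obtain
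\begin{equation}\label{eq-boundary}
0=\kappa u_b+\sum_{i=1}^{a-1}g_iu_{b-i}.
\end{equation}
The $a-1$ polynomials $u_{b-a+1},\ldots,u_{b-1}$ are homogeneous of positive degree, so they have a common zero $x\ne0$ in $\CC^a$. If $\kappa\ne0$, then \eqref{eq-boundary} gives $u_b(x)=0$ as well.

Put $E(z)=\prod_i(1-x_iz)$ and $U(z)=\sum_ju_j(x)z^j=E(z)^{-2}$. The equation $EU'+2E'U=0$ expresses $ju_j(x)$ as a linear combination of the $a$ preceding coefficients of $U$. Since $a$ consecutive coefficients vanish, $U$ is a polynomial. Then $E^2U=1$ forces $E=1$, contrary to $x\ne0$. Hence $\kappa=0$.
\end{proof}

Now let $\phi\colon R_{c,d}\to R_{a,b}$ be a graded homomorphism, where $c\le d$. For $1\le i\le c$, choose a homogeneous representative $f_i\in\Lambda$ of $\phi(e_i)$ of degree $i$. Define $w_j\in A_c$ by
\[
E(z)=1+\sum_{i=1}^c(-1)^if_iz^i,\qquad\frac1{E(z)}=\sum_{j\ge0}w_jz^j.
\]
Then $w_j$ has degree $j$ and represents $\phi(h_j)$, so
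\begin{equation}\label{eq-w-relations}
w_j\in A_c\cap I\qquad\text{for all }j>d.
\end{equation}
The homomorphism $\phi$ is trivial exactly when every $f_i$ lies in $I$. The following observation goes back to Tango's study of morphisms from projective spaces to Grassmannians \cite{Tan74}.

\begin{lemma}\label{lem-truncation}
Consider a homomorphism from $\Lambda$ to an integral domain $D$ that kills $w_j$ for $d<j<c+d$. Then, in $D[z]$,
\begin{equation}\label{eq-truncation}
E(z)\sum_{j=0}^dw_jz^j=1-w_{c+d}z^{c+d}.
\end{equation}
If the homomorphism also kills $w_{c+d}$, then it kills every $f_i$.
\end{lemma}

\begin{proof}
The sum on the left is congruent to $1/E(z)-w_{c+d}z^{c+d}$ modulo $z^{c+d+1}$. The two sides of \eqref{eq-truncation} thus agree modulo $z^{c+d+1}$, and both have degree at most $c+d$. For the last assertion, the units of $D[z]$ are constants.
\end{proof}

We can now bound $c+d$ from below, with no assumption on dimensions.

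\begin{proposition}\label{prop-bounds}
Suppose that $\phi$ is nontrivial. Then $c+d\ge n$. If moreover $c<a$, then
\[
c+d\ge n+1\qquad\text{and}\qquad d\ge(a-c+1)(b-c+1).
\]
\end{proposition}

\begin{proof}
Suppose that $c+d<n$, or that $c<a$ and $c+d=n$. By \eqref{eq-w-relations} and Lemma~\ref{lem-roots}(i) and~(ii), the elements $w_{d+1},\ldots,w_{c+d}$ vanish on $\mathcal Z$. Applying Lemma~\ref{lem-truncation} to evaluation at each $J\in\mathcal Z$ shows that every $f_i$ vanishes on $\mathcal Z$. Since $i\le c<n$, Lemma~\ref{lem-roots}(i) gives $f_i\in I$, and $\phi$ is trivial.

Suppose next that $c<a$ and $d<(a-c+1)(b-c+1)$. Then $c+d<\theta_c$. By \eqref{eq-w-relations} and Theorem~\ref{thm-core}, the elements $w_{d+1},\ldots,w_{c+d}$ are zero in $\Lambda$. Lemma~\ref{lem-truncation}, with $D=\Lambda$, again shows that $\phi$ is trivial.
\end{proof}

The last bound is asymptotically sharp for fixed $c$ as $a\to\infty$, since the composite $G_{a,b}\to\mathbb{P}^{ab}\hookrightarrow G_{c,ab}$ is nontrivial in cohomology.

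\begin{example}
Let $a=b=6$, so that $(\theta_2,\theta_3,\theta_4,\theta_5)=(27,19,13,9)$. For $2\le c\le5$, the largest targets of dimension at most $36$ have
\[
(c,d)=(2,18),\quad(3,12),\quad(4,9),\quad(5,7).
\]
The first two are excluded because $c+d<\theta_c$, and the last because $c+d=n$. The pair $(4,9)$ has $c+d=\theta_c=n+1$, so it passes both tests of Proposition~\ref{prop-bounds}. The next lemma deals with all such pairs.
\end{example}

\begin{lemma}\label{lem-critical}
If $2\le c<a$ and $c+d=\theta_c=n+1$, then $\phi$ is trivial.
\end{lemma}

\begin{proof}
Suppose that $\phi$ is nontrivial. By Theorem~\ref{thm-core}, $w_j=0$ in $\Lambda$ for $d<j<c+d$. Thus \eqref{eq-truncation} holds in $A_c[z]$, and $F=w_{c+d}$ is nonzero by Lemma~\ref{lem-truncation}. Comparing degrees in $z$ shows that $E(z)$ has degree exactly $c$. Over an algebraic closure of the fraction field of $A_c$, we can therefore write $E(z)=\prod_{i=1}^c(1-\xi_iz)$ with $\xi_i^{c+d}=F$. Since $f_c=\xi_1\cdots\xi_c$,
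\begin{equation}\label{eq-power}
f_c^{\,c+d}=F^c.
\end{equation}

We compare the degrees of the two sides in the highest generator $h_c$. The element $F\in I$ has degree $\theta_c<\theta_{c-1}$, so it does not lie in $A_{c-1}$, by Theorem~\ref{thm-core}. Hence $F$ has some degree $j\ge1$ in $h_c$. The element $f_c$ has degree at most one in $h_c$. So \eqref{eq-power} forces $c+d=cj$, and then $F=\pm f_c^{\,j}$. In particular $f_c^{\,j}\in I$. On the other hand, $f_c\notin I$, because $f_c$ is nonzero of degree $c<a$.

Put $\rho=a-c$ and $\sigma=b-c$, so that $1\le\rho\le\sigma$. The equation $\theta_c=n+1$ says that $c=\rho\sigma$. Since $c$ divides $n+1=2c+\rho+\sigma+1$, the product $\rho\sigma\ge2$ divides $\rho+\sigma+1$. If $\rho=1$, this gives $\sigma=2$. If $\rho=2$, it gives $\sigma=3$. If $\rho\ge3$, it is impossible, as $\rho\sigma\ge3\sigma>\rho+\sigma+1$. Only two cases remain:
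\[
(a,b,c,j)=(3,4,2,4)\qquad\text{or}\qquad(a,b,c,j)=(8,9,6,3).
\]

In both cases $n=2a+1$ is prime. By Lemma~\ref{lem-roots}(iii), there is $\kappa\in\QQ$ with $f_c(J)^j=\kappa h_1(J)$ for all $J\in\mathcal Z$. Lemma~\ref{lem-roots}(i) and $f_c\notin I$ show that $\kappa\ne0$. Fix a primitive $n$th root of unity $\zeta$. Let $J$ consist of the powers $\zeta^t$ with $t$ a nonzero square modulo $n$, and let $J'$ consist of those with $t$ a nonsquare. The Gauss periods $\eta=h_1(J)$ and $\eta'=h_1(J')$ are the roots of
\[
X^2+X+2\quad(n=7),\qquad X^2+X-4\quad(n=17).
\]
The values $f_c(J)$ and $f_c(J')$ are fixed by the squares in the Galois group of $\QQ(\zeta)$, so they lie in $\QQ(\eta)$. Hence
\[
\eta/\eta'=\bigl(f_c(J)/f_c(J')\bigr)^j
\]
is a $j$th power in $\QQ(\eta)$.

Both quadratics have the simple roots $0$ and $1$ modulo $2$. By Hensel's lemma, $\QQ(\eta)$ embeds in $\QQ_2$, and one of $\eta,\eta'$ is a $2$-adic unit. The valuation of $\eta/\eta'$ is therefore $\pm1$ when $n=7$ and $\pm2$ when $n=17$. These are not divisible by $j=4$ and $j=3$, respectively, which is a contradiction.
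\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Let $\phi$ be nontrivial, and put $\rho=a-c$ and $\sigma=b-c$. Since $c^2\le cd\le b^2$, we have $\sigma\ge0$. The hypothesis $cd\le ab$ is equivalent to
\begin{equation}\label{eq-area}
c+d\le n+\frac{\rho\sigma}{c}.
\end{equation}

\noindent\textit{Case 1.} $c\ge a$. Here $\rho\sigma\le0$, while Proposition~\ref{prop-bounds} gives $c+d\ge n$. So $c+d=a+b$, and equality holds in \eqref{eq-area}, which means that $cd=ab$. Hence $(c,d)=(a,b)$.

\noindent\textit{Case 2.} $c=1<a$. Proposition~\ref{prop-bounds} gives $d\ge ab$, so $(c,d)=(1,ab)$.

\noindent\textit{Case 3.} $2\le c<a$. Note that $\theta_c=n+1+\rho\sigma-c$. Proposition~\ref{prop-bounds} and \eqref{eq-area} give
\[
1\le\frac{\rho\sigma}{c}
\qquad\text{and}\qquad
1+\rho\sigma-c\le\frac{\rho\sigma}{c}.
\]
The first inequality says that $\rho\sigma\ge c$. The second says that $(\rho\sigma-c)(c-1)\le0$. Thus $\rho\sigma=c$ and $c+d=\theta_c=n+1$. By Lemma~\ref{lem-critical}, this case does not occur.
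\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-maps}]
A map of nonzero degree is nonzero on top cohomology. Part~(i) therefore follows from Theorem~\ref{thm-main}, in both the complex and the quaternionic case.

For~(ii), let $Y=U(N)/(U(n_1)\times\cdots\times U(n_s))$. If $s=2$, then the induced homomorphism is trivial by Theorem~\ref{thm-main}. If $s\ge3$, then the cohomology of $Y$ is generated by classes pulled back along the projections $Y\to G_{n_i,N-n_i}$. Each of these Grassmannians has dimension less than $\dim Y\le ab$. Applying Theorem~\ref{thm-main} to the composites shows again that the induced homomorphism is trivial.

We conclude as in \cite{CS14}. Homotopy classes of maps between the rationalizations of two complex flag manifolds correspond bijectively to graded homomorphisms of their rational cohomology rings \cite[Theorem~1.1]{GH81}. Moreover, only finitely many homotopy classes of maps between the manifolds have a given rationalization \cite{Sul77}.
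\end{proof}

\section{The conjectural bases}\label{sec-bases}

It remains to prove Theorem~\ref{thm-bases}; we no longer assume that $a\le b$. In each part we find a degree in which exactly one eligible partition is missing from $\mathcal P_{a,b}$. A derivative then shows that a relation of that degree does not involve the missing element.

A partition is \emph{$k$-bounded} if its parts are at most $k$, and it is a \emph{$(k+1)$-core} if it has no hook of length $k+1$. Deleting the cells of hook length greater than $k+1$ and left-justifying the rows gives a bijection from $(k+1)$-cores to $k$-bounded partitions. Under this bijection, transposition of cores becomes the size-preserving involution $\lambda\mapsto\lambda^{\omega(k)}$; see \cite[Section~3]{Pol20}.

We use three properties of $k$-Schur functions \cite{LM07}. The $s^{(k)}_\mu$ with $\mu_1\le k$ form a basis of $A_k$. They satisfy $h_ks^{(k)}_\mu=s^{(k)}_{(k,\mu)}$. Finally, $s^{(k)}_\mu=s_\mu$ when $|\mu|\le k$. Since $A_k=A_{k-1}\oplus h_kA_k$, the first two properties imply that the $s^{(\lambda_1)}_\lambda$ with $\lambda_1\le m$ form a basis of $A_m$.

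\begin{proof}[Proof of Theorem~\ref{thm-bases}]
For~(i), consider the partitions $\lambda$ of $b+1$ with $\lambda_1\le a$. If $\lambda$ is not a hook, then all its hook lengths are at most $b$, so $\lambda^{\omega(b)}=\lambda'\subseteq(b^a)$. The hook $(j,1^{b+1-j})$ corresponds to the core $(j+1,1^{b+1-j})$, and its $b$-conjugate is $(b+1-j,1^j)$. This fits in $(b^a)$ exactly when $j<a$. Thus the only one of these partitions outside $\mathcal P_{a,b}$ is $(a,1^t)$, where $t=b+1-a$.

Let $F\in A_a$ be the element whose image in $S_a$ is $h_{b+1}$. It is a nonzero element of $I_{a,b}$. The coefficient of $h_ah_1^t$ in $F$ is the value of $\partial F/\partial h_a$ at $h_1=1$, $h_2=\cdots=h_a=0$. By Lemma~\ref{lem-top-derivative}, this is the value of $u_t\in S_a$ at the same point. There $e_1=\cdots=e_a=1$, and hence
\[
\sum_{j\ge0}u_jz^j=\Bigl(\sum_{i=0}^a(-z)^i\Bigr)^{-2}=\frac{(1+z)^2}{\bigl(1-(-z)^{a+1}\bigr)^2}.
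\]
Only exponents congruent to $0$, $1$ or $2$ modulo $a+1$ occur in this series. Since $t\equiv b+2\pmod{a+1}$, the hypothesis gives $u_t=0$. So $F$ is a nonzero linear combination of the $h_\lambda$ with $\lambda\in\mathcal P_{a,b}$, and it vanishes in $R_{a,b}$.

For~(ii), put $t=a+1-b$, so that $3\le t\le b-1$. The only $b$-bounded partition of $a+1$ not contained in $(b^a)$ is $(1^{a+1})$. Its $b$-conjugate is $(b,t)$, the corresponding cores being $(2^t,1^b)$ and $(b+t,t)$. Hence $(b,t)$ is the only $b$-bounded partition of $a+1$ outside $\mathcal P_{a,b}$.

Let $F\in A_b$ be the coefficient of $z^{a+1}$ in $(1+h_1z+\cdots+h_bz^b)^{-1}$. This series is congruent to $1/H(z)$ modulo $I_{a,b}$, so $F\in I_{a,b}$. It also agrees with $1/H(z)$ in $\Lambda$ through degree $b$. Differentiating it with respect to $h_b$ gives
\[
\frac{\partial F}{\partial h_b}=(-1)^{t+1}\sum_{i=0}^te_ie_{t-i}.
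\]
The sum on the right is the sum of the complementary products for the column $(1^t)$. By the Pieri rule it is nonzero, and every Schur function occurring in it has first row of length at most two. Since $\deg F<2b$, the element $F$ is linear in $h_b$. Therefore
\[
F=Q+\sum_{\substack{|\mu|=t\\\mu_1\le2}}\gamma_\mu\,h_bs_\mu
 =Q+\sum_{\substack{|\mu|=t\\\mu_1\le2}}\gamma_\mu\,s^{(b)}_{(b,\mu)},
\qquad Q\in A_{b-1},
\]
with rational coefficients $\gamma_\mu$ that are not all zero. Expand $Q$ in the $s_\lambda^{(\lambda_1)}$ with $\lambda_1<b$. As $t\ge3$, the partition $(b,t)$ does not occur in the resulting expansion of $F$. This is the required dependence.
\end{proof}

\begin{remark}
The smallest case of part~(i) is the relation
\[
h_3^2+2h_3h_2h_1+h_2^3-5h_2^2h_1^2+2h_2h_1^4=0\qquad\text{in }R_{3,5}.
\]
The hypotheses of Theorem~\ref{thm-bases} are sufficient conditions, and we have not determined all rectangles for which either family is a basis. For example, the second family is also dependent in $R_{5,2}$, where $h_1^6=5h_2e_2^2+4h_2^2e_2$. Our argument says nothing about the first family when $b\le a$, or about either family for squares.
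\end{remark}

\end{document}
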